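\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\bY}{\bar Y}
\newcommand{\bt}{\bar\theta}
\newcommand{\bd}{\bar\delta}
\newcommand{\bz}{\bar\zeta}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Differential constraints for the nonlinear wave equation:\\
a short proof that the fronts determine the nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kaptsov showed that the wave fronts of a first-order differential constraint
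for $\Box u=F(u)$ in three space dimensions restrict $F$. Null hyperplanes allow
every $F$ and light cones only the cubic; with two constraints, cones also
allow the exponential and cylinders only the quintic. We give a short,
self-contained proof. In a null frame the first-order part of the determining
equation becomes two scalar equations. One of them forces the cubic. The other
holds automatically on light cones, and for twisting rays two commutators turn
it into the equation of a Robinson congruence. We use neither Kerr's theorem,
nor the classification of umbilic hypersurfaces, nor computer algebra. The same
identities remove the analyticity hypothesis from Kaptsov's classification of
Liouville fields.
\end{abstract}

\section{Introduction}
\subsection{The question and the method}
This paper concerns the equation
\begin{equation}\label{eq:main}
  \Box u:=u_{tt}-u_{xx}-u_{yy}-u_{zz}=F(u),\qquad F''\not\equiv0,
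\end{equation}
and first-order differential constraints $h=0$, where
\begin{equation}\label{eq:h}
  h=\xi\cdot\nabla u+q(x)\,u+q_0(x).
\end{equation}
A constraint is admissible if the linearised equation, applied to $h$, returns a
linear combination of $h$ and its first derivatives (\S\ref{sec:det}). Kaptsov
\cite{K26} found that the geometry of $\xi$ leaves very little choice for $F$. Our
aim is a short proof of this.

For null $\xi$ we use a frame in which the rays are described by their complex
expansion $\theta$. Put $\lambda=2\Re\theta$ and $D=\xi\cdot\nabla$. The determining equation and
the geometry of straight rays give, respectively,
\[
  (D+\lambda)\,q=|\theta|^2,\qquad (D+\lambda)\,\lambda=2|\theta|^2 .
\]
If the rays spread, then $q$ is a constant multiple of $\lambda$, because $F$ does not
depend on $x$. Hence $q=\lambda/2$, which is the weight of the cubic. The remaining
condition on the rays is the vanishing of one transverse derivative of $\theta$.
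Hyperplanes, light cones and Robinson congruences are then the cases in which
$\theta$ is zero, real and non-real.

\subsection{Main results}\label{sec:results}
By the main theorem of \cite{K26} we mean the first item of its \S1.2, the
dependence of the nonlinearity on the fronts. We prove it, together with its
counterpart for twisting rays, in the following four parts.
\begin{enumerate}
\item \emph{Null hyperplanes allow every nonlinearity.} An admissible constraint
  works for all $F$ exactly when $q=q_0=\lambda=0$. For null $\xi$ the fronts are then null
  hyperplanes, and every family of these occurs (Theorem~\ref{thm:planes};
  Theorem~3.2 of \cite{K26}).
\item \emph{Spreading rays allow only the cubic.} If $\xi$ is null, $q_0=0$ and
  $\lambda\not\equiv0$, then $q=\lambda/2$ and $F=cu^3$. Without twist the fronts are the light
  cones of a curve, and every curve occurs. With twist exactly the Robinson
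  congruences occur. A nonzero $q_0$ only shifts $u$ by a constant
  (Theorems~\ref{thm:cubic}--\ref{thm:twist}; the conclusion of Lemma~6.1 and
  Theorems~6.5 and~6.7 of \cite{K26}).
\item \emph{Two constraints on light cones allow the exponential.} For every curve
  they reduce $\Box u=Ce^u$ to the Liouville equation on the sphere
  (Theorem~\ref{thm:liouville}; Theorem~8.3 of \cite{K26}).
\item \emph{Two constraints on cylinders allow only the quintic}, up to a shift of
  $u$, if one of them transports $u$ along the rays
  (Theorems~\ref{thm:par} and~\ref{thm:cyl}; Theorem~8.2 of \cite{K26} and the
  discussion after it).
\end{enumerate}
As a by-product, \S\ref{sec:class} proves the classification of Liouville fields
\cite[Theorem~8.6]{K26} for all smooth phases. The non-analytic twisting case is
listed as open in \cite[\S12]{K26}.

\subsection{Relation to previous work}
The determining equations are Kaptsov's \cite{K98,K26}; for the related theory of
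conditional symmetries see \cite{ZTP}. The only earlier proof of the main theorem
known to us is the one in \cite{K26}. For one constraint it uses a conformal form of
the first-order equations, a Raychaudhuri identity in a general normalisation,
the classification of totally umbilic hypersurfaces, a separate calculation in
retarded coordinates, and Kerr's theorem followed by a jet computation. For two
constraints it also uses a classification of the weights, and a symbolic script
to exclude the logarithmic nonlinearity on cylinders. Several of these steps are
in a supplement that we have not seen, so our comparison rests on their
description in the main text.

We keep from \cite{K26} the sorting of the determining equation by order, the idea of
comparing the transport of $q$ with that of $\lambda$, and the pole argument in
Theorem~\ref{thm:par}. The frame of \S\ref{sec:frame} and its commutator identities are
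due to Debney, Kerr and Schild \cite{DKS}; see also \cite[\S2]{BK}, and
\cite[Ch.~7]{PR} for shear-free congruences in general. We derive the identities
again below. The focal point used in Theorem~\ref{thm:cones} is the classical device
for showing that an umbilic surface is a sphere. The first step of
\S\ref{sec:class} reproves a result of Baird and Wood \cite{BW} and Wehbe \cite{Weh}.

Our contribution is the scalar form of the determining equation in this frame
(Proposition~\ref{prop:one}) and the short arguments it permits. A further saving
comes from Lemma~\ref{lem:zero}, which serves for one constraint and for two, and
replaces the lists of possible nonlinearities. No result of the cited papers is
used without proof.

\subsection{Conventions and terminology}
The metric is $\eta=\mathrm{diag}(1,-1,-1,-1)$, and $\odot$ is the symmetrised tensor product.
All functions are smooth, $F$ is defined on an interval, $\xi$ has no zeros, and the
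statements are local unless we say otherwise. We write $\partial_X=X\cdot\nabla$; it acts on
vectors componentwise. A null field $\xi$ \emph{twists} at the points where the
distribution $\xi^\perp$ is not involutive. We use the coordinates
\[
  v=\tfrac12(t+z),\qquad w=\tfrac12(t-z),\qquad \zeta=\tfrac12(x+iy),\qquad
  \Box=\partial_v\partial_w-\partial_\zeta\partial_{\bz}.
\]

\section{The determining equation}\label{sec:det}
\begin{definition}[\cite{K26}]
The function \eqref{eq:h} is \emph{admissible} if there are a vector field $\alpha(x)$ and a
function $\beta(x)$ such that
\[
  \Box h-F'(u)\,h=\partial_\alpha h+\beta h
\]
modulo \eqref{eq:main} and its differential consequences. The derivatives of $h$ are
total derivatives.
\end{definition}
With $S^{ij}=\partial^i\xi^j+\partial^j\xi^i$ the left side equals
\[
  S^{ij}u_{ij}+(\Box\xi+2\nabla q)\cdot\nabla u+qF-(qu+q_0)F'+u\,\Box q+\Box q_0 .
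\]
Here $u$, $\nabla u$ and the trace-free part of $u_{ij}$ are independent variables, and the
trace of $u_{ij}$ is $F(u)$. So $h$ is admissible if and only if, for some $\lambda,\alpha,\beta$,
\begin{align}
  &\text{order two:}&& S=\lambda\,\eta+\alpha\odot\xi,\label{eq:o2}\\
  &\text{order one:}&& \Box\xi+2\nabla q=\partial_\alpha\xi+q\alpha+\beta\xi,\label{eq:o1}\\
  &\text{order zero:}&& (\lambda+q)F-(qu+q_0)F'=\gamma u+\gamma_0,\label{eq:o0}
\end{align}
where $\gamma=\partial_\alpha q+\beta q-\Box q$, and $\gamma_0$ is the same expression in $q_0$. The function $\lambda$
is determined by $\xi$, since $\alpha\odot\xi$ has rank at most two. By the Leibniz rule,
multiplying $h$ by a function $f(x)\neq0$ preserves admissibility; it multiplies
$\lambda,q,q_0$ by $f$ and adds $2\nabla\ln|f|$ to $\alpha$.

\section{Order zero: the weight is a multiple of $\lambda$}
Differentiating \eqref{eq:o0} twice in $u$ gives
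\begin{equation}\label{eq:G}
  (\lambda-q)\,F''=(qu+q_0)\,F'''.
\end{equation}

\begin{lemma}[constant ratios]\label{lem:zero}
Let functions $\lambda,q,q_0$ of $x$ satisfy \eqref{eq:G}, with $F''\not\equiv0$.
\begin{enumerate}
\item[(a)] Either $\lambda\equiv0$, or $q=\mu\lambda$ with a constant $\mu$.
\item[(b)] If $q\not\equiv0$ and $\lambda=(k-1)q$ with a constant $k\neq2$, then there is a constant
  $u_0$ such that $q_0=-u_0q$ and $(u-u_0)F'''=(k-2)F''$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Otherwise the vectors $(\lambda(x),q(x))$ span $\mathbb R^2$. By linearity, \eqref{eq:G} then holds
for constant triples $(\lambda,q,q_0)$ of the form $(1,1,e)$ and $(1,0,e')$. The first gives
$F'''\equiv0$, and then the second gives $F''\equiv0$.

(b) Evaluate \eqref{eq:G} at one point where $q\neq0$, and let $u_0=-q_0/q$ there. This gives
the equation for $F$, and in particular $F'''\not\equiv0$. At any other point \eqref{eq:G} now
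reads $(q_0+u_0q)F'''=0$.
\end{proof}
In case (b), taking $u-u_0$ as the new unknown makes $q_0=0$.

\section{Orders two and one: a null frame}\label{sec:frame}
Let $\xi$ be null. After a rotation it is not parallel to $n=\partial_w$, and after rescaling
\[
  \xi=\partial_v+Y\partial_\zeta+\bY\partial_{\bz}+Y\bY\partial_w .
\]
Its Cartesian components are $(1+|Y|^2,\,2\Re Y,\,2\Im Y,\,1-|Y|^2)$, so $Y$ is the
stereographic coordinate of its direction. Put
\[
  m=\partial_\zeta+\bY\partial_w,\qquad D=\partial_\xi,\quad \delta=\partial_m,\quad \bd=\partial_{\bar m},\qquad
  \theta=\delta Y,\quad p=Y_w .
\]
The only nonzero scalar products in the frame $\xi,n,m,\bar m$ are $\xi\cdot n=2$ and
$m\cdot\bar m=-2$. Hence $\eta=\xi\odot n-m\odot\bar m$ and
\begin{equation}\label{eq:grad}
  2\nabla f=(Df)\,n+f_w\,\xi-(\delta f)\,\bar m-(\bd f)\,m .
\end{equation}
For any vector $X$, directly from the definitions,
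\begin{equation}\label{eq:dframe}
  \partial_X\xi=(\partial_XY)\,m+(\partial_X\bY)\,\bar m,\qquad
  \partial_Xm=(\partial_X\bY)\,n,\qquad \partial_X\bar m=(\partial_XY)\,n .
\end{equation}

\begin{proposition}[order two]\label{prop:two}
Equation \eqref{eq:o2} holds if and only if
\begin{equation}\label{eq:kerr}
  DY=\bd Y=0,\qquad\text{equivalently}\qquad Y_v=-YY_\zeta,\quad Y_{\bz}=-YY_w .
\end{equation}
In that case $\lambda=\theta+\bt$ and $\alpha=p\,m+\bar p\,\bar m-\lambda n$.
\end{proposition}
\begin{proof}
By \eqref{eq:dframe} and \eqref{eq:grad},
\[
  S=2\nabla Y\odot m+\text{c.c.}
   =(DY)\,n\odot m-(\bd Y)\,m\odot m-\theta\,m\odot\bar m+p\,m\odot\xi+\text{c.c.}
\]
Compare this with $-\lambda\,m\odot\bar m+(\alpha+\lambda n)\odot\xi$, the right side of \eqref{eq:o2}.
\end{proof}

In words, the rays are straight and have no shear. Assume \eqref{eq:kerr} for the rest
of this section. Then \eqref{eq:dframe} gives the five commutators on the left below.
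Applying each of them to $Y$ gives the identity on its right:
\begin{align}
  [D,\delta]&=-\theta\,\delta, & D\theta&=-\theta^2,\label{eq:c1}\\
  [\delta,\bd]&=(\theta-\bt)\,\partial_w, & \bd\theta&=(\bt-\theta)\,p,\label{eq:c2}\\
  [\partial_w,D]&=p\,\delta+\bar p\,\bd, & Dp&=-\theta p,\label{eq:c3}\\
  [\partial_w,\delta]&=\bar p\,\partial_w, & \theta_w&=\delta p+|p|^2,\label{eq:c4}\\
  [\partial_w,\bd]&=p\,\partial_w, & \bd p&=-p^2.\label{eq:c5}
\end{align}
Since $\xi^\perp$ is spanned by $\xi,\Re m,\Im m$, the first two commutators show that $\xi$
twists exactly where $\theta\neq\bt$. From \eqref{eq:c1} we also get
\begin{equation}\label{eq:ray}
  (D+\lambda)\,\lambda=2|\theta|^2 .
\end{equation}
The expression for $\eta$ and the relation $\delta\bar m=\theta n$ give
\begin{equation}\label{eq:box}
  \Box f=Df_w-\delta\bd f+\theta f_w .
\end{equation}
With \eqref{eq:c3} and $2\nabla Y=p\,\xi-\theta\,\bar m$ this yields
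\begin{equation}\label{eq:Y}
  \Box Y=0,\qquad (\nabla Y)^2=0,\qquad 2\nabla Y\cdot\nabla\bY=-|\theta|^2 .
\end{equation}
Finally, \eqref{eq:c1}--\eqref{eq:c3} give
\begin{align}
  D\theta_w&=-2\theta\theta_w-p\,\delta\theta+(\theta-\bt)|p|^2,\notag\\
  \delta\bd\theta&=-p\,\delta\theta+(\theta-\bt)\bigl(|p|^2-\delta p\bigr),\label{eq:ddt}
\end{align}
and therefore
\begin{equation}\label{eq:boxt}
  \Box\theta=-\theta\theta_w+(\theta-\bt)\,\delta p .
\end{equation}

\begin{proposition}[order one]\label{prop:one}
Equation \eqref{eq:o1} holds if and only if $\beta=q_w$ and
\begin{equation}\label{eq:one}
  (D+\lambda)\,q=|\theta|^2,\qquad \bd q=(\bt-q)\,p .
\end{equation}
\end{proposition}
\begin{proof}
By \eqref{eq:Y}, $\Box\xi=\Box(Y\bY)\,n=-|\theta|^2n$. Also $\partial_\alpha Y=p\theta-\lambda p=-\bt p$, so
$\partial_\alpha\xi=-\bt p\,m+\text{c.c.}$ Expand $2\nabla q$ by \eqref{eq:grad}. The components of \eqref{eq:o1}
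along $\xi$, $n$ and $m$ are then the three stated equations, and the component along
$\bar m$ is the conjugate of the last.
\end{proof}

\section{One constraint: hyperplanes}
\begin{theorem}[arbitrary nonlinearity]\label{thm:planes}
An admissible $h$ is admissible for every $F$ if and only if $q=q_0=\lambda=0$. Suppose
that this is so.
\begin{enumerate}
\item[(a)] If $\xi$ is null, its rays have no expansion, shear or twist. They generate
  a family of null hyperplanes $g=\mathrm{const}$, and $\Box g=0$. Every foliation by pieces
  of null hyperplanes arises in this way.
\item[(b)] If $\xi$ is not null and is proportional to $\nabla g$, the level sets of $g$ are
  pieces of hyperplanes. Moreover, for every Killing vector $K$, gradient or not,
  $K\cdot\nabla u$ is admissible for every $F$.
\end{enumerate}
\end{theorem}
\begin{proof}
If $q=q_0=\lambda=0$, then \eqref{eq:o0} is empty. Conversely, \eqref{eq:G} with $F=u^2$ gives
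$\lambda=q$, and then with $F=u^3$ it gives $q=q_0=0$.

(a) By \eqref{eq:ray}, $\theta=0$. So $\xi^\perp$ is integrable, and $DY=\delta Y=\bd Y=0$. The normal $\xi$
is thus a constant vector on each leaf, and the leaf lies in a null hyperplane. A
function $g$ labelling the leaves is annihilated by $D,\delta,\bd$, so $\Box g=Dg_w=0$ by
\eqref{eq:box} and \eqref{eq:c3}. Conversely, for a foliation by null hyperplanes $Y$ is
constant on the leaves. Then \eqref{eq:kerr} holds, $\theta=0$, and $q=0$ solves \eqref{eq:one}.

(b) Rescale so that $\xi=\nabla g$. By \eqref{eq:o2} the Hessian of $g$ vanishes on pairs of
vectors tangent to a level set. Hence $\partial_X\xi$ is parallel to $\xi$ for tangent $X$, and
the normal direction is constant on the level set. A Killing vector has $S=0$ and
is affine in $x$, so \eqref{eq:o2} and \eqref{eq:o1} hold with $q=\lambda=\beta=0$ and $\alpha=0$.
\end{proof}

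\section{One constraint: the cubic}
\subsection{The exponent}
\begin{theorem}[only the cubic]\label{thm:cubic}
Let $\xi$ be null and satisfy \eqref{eq:o2} with $\lambda\not\equiv0$. Then $h$ is admissible if and
only if $\delta\theta=0$ and, for some constants $c$ and $u_0$,
\begin{equation}\label{eq:cubic}
  q=\tfrac12\lambda,\qquad q_0=-u_0q,\qquad F=c\,(u-u_0)^3 .
\end{equation}
In particular, $F=cu^3$ when $q_0=0$.
\end{theorem}
\begin{proof}
Let $h$ be admissible. By Lemma~\ref{lem:zero}(a), $q=\mu\lambda$ on the whole domain, in any
normalisation of $h$. At a point where $\lambda\neq0$, \eqref{eq:one} and \eqref{eq:ray} give
$|\theta|^2=2\mu|\theta|^2$, so $\mu=\frac12$. Lemma~\ref{lem:zero}(b) with $k=3$ gives $q_0=-u_0q$. After
a shift of $u$ we may therefore assume, in both directions of the proof, that
$q=\Re\theta$ and $q_0=0$.

The first equation of \eqref{eq:one} is then \eqref{eq:ray}. By \eqref{eq:c2} the second is
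$\bd\bt=0$. So order one is equivalent to $\delta\theta=0$. Assume this, and apply the
commutator \eqref{eq:c2} to $\theta$. By \eqref{eq:ddt} we get
$(\theta-\bt)\theta_w=(\theta-\bt)(|p|^2-\delta p)$, which by \eqref{eq:c4} means
\begin{equation}\label{eq:key}
  (\theta-\bt)\,\delta p=0 .
\end{equation}
By \eqref{eq:c4} again, at each point $\theta$ or $\theta_w$ is real. Hence \eqref{eq:boxt} gives
$\Box q=-\Re(\theta\theta_w)=-qq_w$. Also $\bar p\,\bd q=(\bt-q)|p|^2$ is imaginary, so
$\partial_\alpha q=-\lambda q_w=-2qq_w$. With $\beta=q_w$ we obtain
\[
  \gamma=-2qq_w+qq_w+qq_w=0 .
\]
Order zero is now $q\,(3F-uF')=0$, that is, $F=cu^3$.
\end{proof}

It remains to solve $\delta\theta=0$, first without twist and then with it.

\subsection{Light cones}\label{sec:cones}
A family of \emph{light cones of a curve} $Z(\tau)$ is given by a function $\tau(x)$ such that
$R=x-Z(\tau(x))$ is null and $\rho=R\cdot\dot Z\neq0$. Its rays are tangent to $R$. The curve may
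be timelike, null or spacelike. Differentiating $R\cdot R=0$ gives $\nabla\tau=R/\rho$, so
\begin{equation}\label{eq:dR}
  \partial_XR=X-\rho^{-1}(X\cdot R)\,\dot Z .
\end{equation}

\begin{theorem}[no twist]\label{thm:cones}
A null field satisfies \eqref{eq:kerr} with $\theta$ real and nonzero if and only if it is
tangent to the rays of the light cones of a curve. In that case $R=\xi/\theta$ and
$\delta\theta=0$. Consequently, for every curve, $\nabla\tau\cdot\nabla u+qu$ is admissible if and only
if $q=1/\rho$ and $F=cu^3$.
\end{theorem}
\begin{proof}
Let $\theta$ be real and nonzero. By \eqref{eq:c2}, $\bd\theta=0$, and by conjugation $\delta\theta=0$.
Consider the focal point $P=x-\xi/\theta$. By \eqref{eq:dframe} and \eqref{eq:c1},
\[
  DP=\xi-\xi=0,\qquad \delta P=m-m=0,\qquad \xi\cdot P_w=2 .
\]
So the map $P$ has constant rank one, and $P=Z(\tau(x))$ for a curve $Z$ with $\xi\cdot\dot Z\neq0$.
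The vector $R=x-Z=\xi/\theta$ is null, as required.

Conversely, write $R=R^v\xi$. By \eqref{eq:dR}, $\partial_XR=X$ for $X=\xi,\bar m,m$. Taking the
component along $m$ in these three equations, we get $DY=0$, $\bd Y=0$ and
$\theta=1/R^v$. The last assertion now follows from Theorem~\ref{thm:cubic}, since
$Du+\theta u=\theta\rho\,(\nabla\tau\cdot\nabla u+u/\rho)$.
\end{proof}

\subsection{Twisting rays}
A \emph{Robinson congruence} is a twisting congruence of the form
\begin{equation}\label{eq:rob}
  Y=\frac{a_0+a_2\zeta+a_3w}{Q},\qquad Q=a_1+a_2v+a_3\bz,
\end{equation}
with complex constants $a_j$. This is the formula of \cite{K26}, whose Kerr function is
$-Y$ and whose null coordinates are twice ours.

\begin{theorem}[twist]\label{thm:twist}
Let $\xi$ be null and twisting on a connected open set. Then $h$ is admissible there
if and only if the rays form a Robinson congruence and \eqref{eq:cubic} holds. For
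$u_0=0$ the constraint is the conformal symmetry
$K\cdot\nabla u+\frac14(\operatorname{div}K)\,u=0$ of the null conformal Killing vector $K=|Q|^2\xi$.
\end{theorem}
\begin{proof}
If \eqref{eq:kerr} holds, twist implies $\lambda\not\equiv0$ by \eqref{eq:ray}, so Theorem~\ref{thm:cubic}
applies. Since $\delta\bY=0$,
\[
  \delta\theta=Y_{\zeta\zeta}+2\bY Y_{\zeta w}+\bY^2Y_{ww}.
\]
The function \eqref{eq:rob} satisfies \eqref{eq:kerr} and is affine in $\zeta,w$, so it has $\delta\theta=0$.
This proves sufficiency.

Conversely, let $h$ be admissible. By \eqref{eq:key}, $\delta p=0$. Apply the commutator
\eqref{eq:c2} to $p$ and use \eqref{eq:c5}:
\[
  (\theta-\bt)\,p_w=\delta(-p^2)=0 .
\]
The equations $p_w=0$, $\delta p=0$ and $\delta\theta=0$ give in turn $Y_{ww}=0$, $Y_{\zeta w}=0$ and
$Y_{\zeta\zeta}=0$. Define the functions
\[
  a_2=Y_\zeta,\qquad a_3=Y_w,\qquad a_0=Y-a_2\zeta-a_3w,\qquad a_1=1-a_2v-a_3\bz,
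\]
for which \eqref{eq:rob} holds with $Q=1$. Put $\vartheta=a_2\,dv+a_3\,d\bz$. Equations
\eqref{eq:kerr} say that $dY=a_2\,d\zeta+a_3\,dw-Y\vartheta$. Their derivatives in $\zeta$ and $w$ give
$da_j=-a_j\vartheta$ for $j=2,3$, and the same equation follows for $j=0,1$. So the nonzero
vector $(a_0,\dots,a_3)$ is locally a scalar multiple of a constant vector, which proves
\eqref{eq:rob} locally. In particular the direction of $\xi$ is real analytic. The formula
therefore persists on the connected set, with the value $Y=\infty$ allowed.

Finally, with constant $a_j$ we have $2\nabla Q=a_2\partial_w-a_3\partial_\zeta=Q\,(\theta n-pm)$. Thus
$\alpha=-2\nabla\ln|Q|^2$, and multiplying $h$ by $|Q|^2$ makes $\alpha=0$. In that normalisation
\eqref{eq:o2} is the conformal Killing equation for $K$, and its trace gives
$q=\frac12\lambda=\frac14\operatorname{div}K$.
\end{proof}

\section{Two constraints}
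\subsection{Light cones and the exponential}
Where $\theta\neq0$, \eqref{eq:grad}, \eqref{eq:c1} and \eqref{eq:c2} give
$(\nabla\theta)^2=-\theta^2\theta_w+(\theta-\bt)\,p\,\delta\theta$. Combined with \eqref{eq:boxt}, this yields
\begin{equation}\label{eq:log}
  \Box\ln\theta=(\theta-\bt)\,\delta(p/\theta).
\end{equation}
By \eqref{eq:Y}, every function $W(Y,\bY)$ satisfies
\begin{equation}\label{eq:W}
  \Box W=-|\theta|^2\,W_{Y\bY}.
\end{equation}

\begin{theorem}[the exponential]\label{thm:liouville}
Take the light cones of any curve, with time component $R^0>0$. Then:
\begin{enumerate}
\item $(\nabla Y)^2=\Box Y=0$, $\ \nabla Y\cdot\nabla\bY=-(1+|Y|^2)^2/\bigl(2(R^0)^2\bigr)$ and
  $\Box\ln R^0=-(R^0)^{-2}$;
\item the constraints $\nabla\tau\cdot\nabla u+2/\rho=0$ and $\dot Z\cdot\nabla u=0$ have the general
  solution $u=W(Y,\bY)-2\ln R^0$;
\item this $u$ solves $\Box u=Ce^u$ if and only if $(1+|Y|^2)^2W_{Y\bY}+Ce^W=2$.
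\end{enumerate}
In particular, for meromorphic $f$ and $\varepsilon=\operatorname{sign}C$, the function
\[
  u=\ln\frac{2\,|f'(Y)|^2\,(1+|Y|^2)^2}{|C|\,\bigl(1+\varepsilon|f(Y)|^2\bigr)^2\,(R^0)^2}
\]
is a solution wherever it is finite.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:cones}, $\theta=(1+|Y|^2)/R^0$ is real, so $\Box\ln\theta=0$ by \eqref{eq:log}.
Then (1) follows from \eqref{eq:Y} and from \eqref{eq:W} applied to $\ln(1+|Y|^2)$.

By \eqref{eq:dR}, $\partial_RR=R$ and $\partial_{\dot Z}R=0$. So the constraints say that $u+2\ln R^0$ is
constant along the independent fields $R$ and $\dot Z$. The functions $Y,\bY$ are
constant along both fields, and they are independent by (1). This is (2).

By (1) and \eqref{eq:W}, $(R^0)^2\,\Box u=2-(1+|Y|^2)^2W_{Y\bY}$, which is (3). The explicit
solution follows from
$\partial_Y\partial_{\bY}\ln\bigl|1+\varepsilon|f|^2\bigr|=\varepsilon|f'|^2/(1+\varepsilon|f|^2)^2$.
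\end{proof}

\subsection{Cylinders and the quintic}
We use the formulation of \cite[\S\S8.1--8.3]{K26}. Let $\sigma,\omega$ be independent real
functions with $(\nabla\sigma)^2=\nabla\sigma\cdot\nabla\omega=0$, so that $N=-(\nabla\omega)^2>0$. The two
constraints have the general solution
\begin{equation}\label{eq:ansatz}
  u=A(x)\,U(\sigma,\omega)+B(x),\qquad A\neq0 .
\end{equation}
Write $\partial_s=\nabla\sigma\cdot\nabla$ for the derivative along the rays of $\sigma$. One of the constraints
is $u_s+qu+q_0=0$, with $q=-A_s/A$ and $q_0=-B_s-qB$. Substitution gives
\[
  \frac{\Box u-F(u)}{AN}=-U_{\omega\omega}+b\,U_\sigma+\tilde b\,U_\omega+T(x,U),
\]
where
\[
  b=\frac{\Box\sigma-2q}{N},\qquad
  \tilde b=\frac{A\,\Box\omega+2\nabla A\cdot\nabla\omega}{AN},\qquad
  T=\frac{U\Box A+\Box B-F(AU+B)}{AN}.
\]
The ansatz \emph{reduces} \eqref{eq:main} if $b$, $\tilde b$ and $T$ depend on $x$ only through $\sigma$ and
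$\omega$. This property survives replacing $\omega$ by a function of $\sigma,\omega$, and absorbing
functions of $\sigma,\omega$ into $U$.

For a reducing ansatz, $T_{UU}=-AF''(AU+B)/N$ is constant along the rays. Its
$s$-derivative gives exactly \eqref{eq:G}, now with
\[
  \lambda:=-N_s/N .
\]
So Lemma~\ref{lem:zero} applies again. In particular $q=\mu\lambda$ holds with $\mu=1/(k-1)$ for
$F=cu^k$, $k\neq0,1$, and with $\mu=0$ for $F=Ce^u$ or for $A=1$.

Let $H$ be the operator $X\mapsto\partial_X\nabla\sigma$. Differentiating $(\nabla\sigma)^2=0$ and
$\nabla\sigma\cdot\nabla\omega=0$ gives $H\nabla\sigma=0$, $H_s=-H^2$ and $(\nabla\omega)_s=-H\nabla\omega$. Along a ray,
$H$ induces a symmetric operator with trace $\Box\sigma$ on the fixed Euclidean plane
$(\nabla\sigma)^\perp/\nabla\sigma$. Let $\kappa_1,\kappa_2$ be its eigenvalues at $s=0$, the principal
curvatures, and let $e_1,e_2$ be the components of $\nabla\omega$ at $s=0$ in an orthonormal
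eigenbasis. Solving the two differential equations gives
\begin{equation}\label{eq:JN}
  \Box\sigma=\frac{J_s}{J},\qquad J=(1+\kappa_1s)(1+\kappa_2s),\qquad
  N=\sum_{i=1}^2\frac{e_i^2}{(1+\kappa_is)^2}.
\end{equation}

\begin{theorem}[the phase is a parameter]\label{thm:par}
Let \eqref{eq:ansatz} reduce \eqref{eq:main}, with $q=\mu\lambda$. Then $b=0$, and $JN^{2\mu}$ is constant
along every ray. Thus the reduced equation is an ordinary differential equation
in $\omega$, whose constants of integration may be arbitrary functions of $\sigma$. If
$\kappa_1\neq0=\kappa_2$, then $e_2=0$ and $\mu=\frac14$. In that case $F=Ce^u$ and $A=1$ are impossible,
and $F=cu^k$ requires $k=5$.
\end{theorem}
\begin{proof}
Along a ray $b$ is constant, and $bN=J_s/J+2\mu N_s/N$ is an identity between
rational functions of $s$. The right side has only simple poles and vanishes at
infinity. By \eqref{eq:JN}, $N$ has a double pole or is a positive constant. Hence $b=0$,
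and $JN^{2\mu}$ is constant.

If $\kappa_1\neq0=\kappa_2$, then $J\,(e_1^2J^{-2}+e_2^2)^{2\mu}$ is constant for $J$ near $1$, and so for
all $J>0$. Letting $J\to\infty$ gives $e_2=0$, and then $4\mu=1$.
\end{proof}

For the fronts of a line source no assumption on the form of $F$ is needed.

\begin{theorem}[only the quintic]\label{thm:cyl}
Let $x+iy=re^{i\varphi}$ and $\sigma=t-r$. Some ansatz \eqref{eq:ansatz} reduces \eqref{eq:main} if and
only if $F=c\,(u-u_0)^5$. Up to the changes of $\omega$ and $U$ described above, the ansatz
and the reduced equation are
\[
  u=u_0+r^{-1/2}U(\sigma,\varphi),\qquad U_{\varphi\varphi}+\tfrac14U+cU^5=0 .
\]
\end{theorem}
\begin{proof}
In the coordinates $(\sigma,r,\varphi,z)$ we have $\partial_s=\partial_r$, $\Box\sigma=1/r$, $\omega_r=0$ and
$N=\omega_\varphi^2/r^2+\omega_z^2$. The flat direction of the fronts is $\partial_z$.

Suppose that $\lambda\not\equiv0$. By Lemma~\ref{lem:zero}(a) and Theorem~\ref{thm:par}, $\lambda=4q$ and
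$\omega_z=0$, so we may take $\omega=\varphi$ and $N=r^{-2}$. By Lemma~\ref{lem:zero}(b), after a shift
of $u$, $F=cu^5+c_1u+c_0$ with $c\neq0$. Then $T_{UU}=-20c\,(A^4/N)(U+B/A)^3$, so $A^4/N$ and
$B/A$ are functions of $\sigma,\varphi$. Absorbing them into $U$ gives $A=r^{-1/2}$ and $B=0$.
For this ansatz
\[
  b=\tilde b=0,\qquad T=-\tfrac14U-cU^5-c_1r^2U-c_0r^{5/2},
\]
so it reduces the equation exactly when $c_0=c_1=0$.

Suppose that $\lambda\equiv0$. Then $\omega_\varphi=0$, and we may take $\omega=z$ and $N=1$. Now
$2q=1/r-b(\sigma,z)$, so $q\not\equiv0$ and
\[
  \ln|A|=-\tfrac12\ln r+\tfrac12b\,r+A_0(\sigma,\varphi,z).
\]
By Lemma~\ref{lem:zero}(b) with $k=1$, after a shift of $u$, $F=cu\ln|u|+c_1u+c_0$ with
$c\neq0$. Since $T_{UU}=-c/(U+B/A)$, we may again take $B=0$. The coefficient of $U$
in $T$ shows that $\Box A/A-c\ln|A|$ does not depend on $r$. But
$\Box A/A=\Box\ln|A|+(\nabla\ln|A|)^2$ is a Laurent polynomial in $r$, and it cannot cancel
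the term $\frac c2\ln r$. So this case does not occur.
\end{proof}

This completes the proof of the four statements of \S\ref{sec:results}.

\section{Liouville fields without analyticity}\label{sec:class}
In \cite[Proposition~8.4]{K26}, solutions of $\Box u=e^u$ are built from complex phases $\Phi$
satisfying
\begin{equation}\label{eq:Phi}
  (\nabla\Phi)^2=\Box\Phi=0,\qquad M:=\nabla\Phi\cdot\nabla\bar\Phi<0,\qquad \Box\ln(-M)=0 .
\end{equation}
These phases are classified there under the assumption that $\Phi$ is real analytic
where its rays twist. The identities of \S\ref{sec:frame} make the assumption
unnecessary. As in the outline given in \cite{K26}, the twisting case ends by showing
that an auxiliary function $\Psi$ is constant.

\begin{theorem}[smooth phases]\label{thm:class}
Let a smooth $\Phi$ satisfy \eqref{eq:Phi}. Near each point of an open dense set, after a
Poincar\'e transformation (reflections allowed), one of the following holds.
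\begin{enumerate}
\item[(a)] $\Phi$ depends only on $\zeta$ and one null coordinate, $v$ or $w$, and is
  holomorphic in $\zeta$.
\item[(b)] $\Phi=f(Y)$, where $f$ is holomorphic and $Y$ is the direction of the rays of
  the light cones of a curve.
\end{enumerate}
\end{theorem}
\begin{proof}
\emph{The rays.} The real and imaginary parts of $\nabla\Phi$ span a spacelike plane. Let
$\ell_1,\ell_2$ be null fields orthogonal to it, with $\ell_1\cdot\ell_2=2$, so that
$\eta=\ell_1\odot\ell_2+(2/M)\nabla\Phi\odot\nabla\bar\Phi$. The Hessian $G$ of $\Phi$ satisfies $G(\nabla\Phi,\cdot)=0$.
Hence $G(\ell_1,\ell_2)=\Box\Phi=0$ and
\[
  0=\Box(\nabla\Phi)^2=2G^{ij}G_{ij}=G(\ell_1,\ell_1)\,G(\ell_2,\ell_2).
\]
On an open dense set one of the two factors vanishes locally. Let $\xi$ be the
corresponding field, normalised as in \S\ref{sec:frame}. Then $D\Phi=0$, so
$\delta\Phi\,\bd\Phi=0$ and $2M=-|\delta\Phi|^2-|\bd\Phi|^2$. After the reflection $y\mapsto-y$, if necessary,
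$\bd\Phi=0\neq\delta\Phi$. Now $2\nabla\Phi=\Phi_w\,\xi-(\delta\Phi)\,\bar m$, so $G(\xi,\xi)=0$ implies $G(\xi,\bar m)=0$.
Differentiating $D\Phi=0$ along $\xi$ and $\bar m$ therefore gives $DY=\bd Y=0$.

By \eqref{eq:box} and \eqref{eq:c3}, $0=\Box\Phi=\theta\Phi_w-p\,\delta\Phi$. Hence $dY=(\theta/\delta\Phi)\,d\Phi$. If
$\theta\equiv0$, then $Y$ is constant. A rotation makes $Y=0$, and then $\Phi_v=\Phi_{\bz}=0$, which is
(a). If $\theta\neq0$, then $\Phi=f(Y)$ with $f$ holomorphic and $f'\neq0$. Where $\theta$ is real on an
open set, Theorem~\ref{thm:cones} gives (b).

\emph{The twisting case.} Let $\Im\theta\neq0$ and $L=p/\theta$. We have $M=-\frac12|f'|^2|\theta|^2$, and
$\Box\ln|f'(Y)|=0$ by \eqref{eq:W}. So, by \eqref{eq:log}, the last condition of \eqref{eq:Phi} says
that $\delta L$ is real. By \eqref{eq:c1} and \eqref{eq:c3}, $DL=0$ and $D(\delta L)=-\theta\,\delta L$. Taking
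imaginary parts gives $\delta L=0$.

If $p\equiv0$, then $Y_w=Y_{\bz}=0$, which is (a). Where $p\neq0$, put
\[
  \Psi=1/L-\bY=Y_\zeta/Y_w .
\]
Then $D\Psi=\delta\Psi=0$. Also $\bd(\theta/p)=\bt=\bd\bY$ by \eqref{eq:c2} and \eqref{eq:c5}, so $\bd\Psi=0$. The
commutator \eqref{eq:c2} gives $\Psi_w=0$, and $\Psi$ is constant. By \eqref{eq:kerr}, the function
$Y$, and with it $\Phi$, is annihilated by $\partial_\zeta-\Psi\partial_w$ and $\partial_v-\Psi\partial_{\bz}$. These vectors
span the same plane as the vectors $\xi,m$ of the constant direction $-\bar\Psi$. After a
reflection and a rotation, $\Phi_v=\Phi_{\bz}=0$, which is (a).
\end{proof}

\section{Status of the statements and open problems}
\paragraph{Status.} Every statement above is proved in the text, without numerical
or machine computation. The other results of \cite{K26} are separate from its main
theorem and are not reproved here. They concern lifting, the radiation formula,
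the finite-energy solutions, the symmetry algebras of particular solutions, and
the identification of non-null constraints with Lie symmetries.

\paragraph{Open.} Theorem~\ref{thm:class} answers the question of \cite[\S12]{K26} on smooth
twisting phases. The other questions listed there remain, among them twisting
spacelike constraints and the classification of pairs of hyperbolic or elliptic
type.

\section{Conclusion}
For one null constraint, the dependence of the nonlinearity on the fronts
follows from the two scalar equations \eqref{eq:one} and five commutators. The same
identities give the Liouville reduction on light cones. The quintic on cylinders
comes from the same order-zero relation \eqref{eq:G}, read along a single ray.

\end{document}
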